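\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}

\title{Hardness of Window Stability in Graphs and Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'azdil, Forejt, Ku\v{c}era and Novotn\'y proved that keeping the average reward of a sliding window inside an interval is $\NP$-hard in graphs and $\PSPACE$-hard in games, even with one-dimensional rewards and all numbers in unary. We give a short proof that uses only the rewards $0$ and $1$. The same method shows that the two problems are in fact $\PSPACE$-complete and $\EXPTIME$-complete, respectively.
\end{abstract}

\section{Introduction}

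A controller and its environment are commonly modelled as two players who move a token through a finite graph and collect rewards. The long-run average reward measures the performance of the controller, but it says nothing about any bounded period of time. The \emph{window-stability objectives} of Br\'azdil, Forejt, Ku\v{c}era and Novotn\'y~\cite{BFKN} address this. Every $D$ steps a window of length $W$ is opened, and the average reward in each window has to lie in an interval $[\mu,\nu]$.

The algorithm of~\cite{BFKN} for these objectives is exponential in $W/D$. The main theorem of that paper explains why: the problem is $\NP$-hard for graphs and $\PSPACE$-hard for games already with a single reward dimension and unary numbers.

\smallskip\noindent
\textbf{The contribution} of this note has two parts.

\smallskip\noindent
(A) We give a simpler proof of this theorem (Theorem~\ref{thm:main}). If each bit is followed by its complement, then all windows of a given even length have average $1/2$ exactly when the sequence repeats with that period. So the objective can force a truth assignment to be repeated forever. The clauses are then tested by the edges of the graph, with no arithmetic.

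\smallskip\noindent
(B) We determine the exact complexity (Theorem~\ref{thm:complete}). One unit of tolerance in the window sums turns the repeated word into a rewritable tape, and the problem becomes $\PSPACE$-complete for graphs and $\EXPTIME$-complete for games. Part~(A) does not depend on this.

\smallskip\noindent
\textbf{Related work.}
The only earlier proof of the theorem that we know is the original one \cite[Section~3.2 and Appendix~B]{BFKN}. We take from it the insight that overlapping windows can force an assignment to be repeated, and the layout of an assignment gadget followed by a cycle of clause gadgets. In that proof the window sums also test the clauses, by means of bonuses and penalties of size $1/10$ and a second family of gadgets. Its correctness argument classifies windows by their position relative to the gadgets, and then treats balance, consistency and satisfaction by separate estimates. It also needs balanced versions of SAT and QBF, whose hardness is proved first. Here we reduce from ordinary SAT and QBF, and the only calculation is the identity~\eqref{eq:sum}.

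Following a bit by its complement is the familiar Manchester code. Checking several conditions on one word by putting automata in series and demanding a repetition appears in the work of Anderson et al.~\cite{ALRSS} on powers in regular languages.

Window objectives for mean payoff go back to Chatterjee, Doyen, Randour and Raskin~\cite{CDRR}. Their $\EXPTIME$-hardness proofs, one of which simulates alternating Turing machines, are adapted in~\cite{BFKN}, but the resulting windows are exponentially long. Kla\v{s}ka et al.~\cite{KKKMR} prove $\NP$-hardness for a more general problem on graphs, whose input includes a function that evaluates the window averages.

\section{Preliminaries}

A \emph{game} is a finite directed graph without dead ends, each of whose states belongs to Player~$\Box$ or to Player~$\Diamond$. We call it a \emph{graph} if $\Box$ owns all states. The owner of the current state chooses a successor, and this produces an infinite \emph{run} $s_0,s_1,\ldots$ A \emph{strategy} makes the choices of one player as a function of the history. Player~$\Box$ can \emph{ensure} a property from $s$ if she has a strategy under which every run from $s$ has the property.

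A one-dimensional \emph{window-stability objective} $\Phi=(W,D,\varrho,\mu,\nu)$ consists of positive integers $W,D$ with $D\mid W$, a non-negative integer reward $\varrho(s)$ for each state $s$, and rationals $\mu,\nu$. A run satisfies $\Phi$ if\footnote{One may also leave out $\ell=0$. The first window is within bounds on every run of the instances we construct.}
\[
  \mu\;\le\;\frac1W\sum_{i=0}^{W-1}\varrho(s_{\ell D+i})\;\le\;\nu
  \qquad\text{for all }\ell\ge 0 .
\]
The \emph{window-stability problem} asks, given $(G,s,\Phi)$, whether $\Box$ can ensure $\Phi$ from the state $s$ of the game $G$. As in~\cite{BFKN}, the instance is \emph{small} if none of the following exceeds the number of states: $W$, $D$, the rewards, and the numerators and denominators of $\mu$ and $\nu$ in lowest terms.

Consider a formula $\psi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$, where $n,m\ge1$, $Q_i\in\{\exists,\forall\}$, and each $C_j$ is a non-empty disjunction of literals. In its \emph{evaluation game} the variables are set in order, with $x_i$ set by player $Q_i$. The formula is true iff $\exists$ can force an assignment that satisfies all clauses. Deciding this is $\PSPACE$-hard~\cite{SM}, and it is $\NP$-hard when all quantifiers are existential~\cite{Cook}.

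\section{The Window-Stability Problem}

Section~\ref{sec:lower} contains the whole proof of the theorem of~\cite{BFKN}. Section~\ref{sec:exact} reuses its tools to obtain matching upper and lower bounds.

\subsection{Lower Bounds for Small Instances}
\label{sec:lower}

We first show that a window can compare the labels of states visited $N$ steps apart. The main theorem needs only the case $d=0$ of the following lemma. In that case \eqref{eq:star} says that the labels have period $N$.

\begin{lemma}\label{lem:split}
Let $d\in\{0,1\}$, $K=d+1$ and $N\ge1$. Let $H$ be a game with more than $N$ states and a labelling $h$ of its states by $0,\ldots,K$, and let $s$ be a state. One can construct in polynomial time a small instance $(G,s,\Phi)$ that is positive iff $\Box$ can ensure in $H$, from $s$, that
\begin{equation}\label{eq:star}
  |h(s_{t+N})-h(s_t)|\le d\qquad\text{for all }t\ge0. \tag{$*$}
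\end{equation}
Its rewards lie in $\{0,\ldots,K\}$, and $\Phi=\bigl(2N,\,1,\,\varrho,\,\frac{KN-d}{2N},\,\frac{KN+d}{2N}\bigr)$. If $H$ is a graph, so is $G$.
\end{lemma}

\begin{proof}
Split each state $v$ into two states $v\to\bar v$ with the same owner, where $v$ keeps the incoming edges and $\bar v$ takes the outgoing ones. Put $\varrho(v)=h(v)$ and $\varrho(\bar v)=K-h(v)$. Only forced moves have been added, so runs and strategies from $s$ correspond in the two games. With $h_t=h(s_t)$, the rewards along a run are
\[
  h_0,\ K-h_0,\quad h_1,\ K-h_1,\quad h_2,\ K-h_2,\quad\ldots
\]
The window of length $2N$ at position $2t$ consists of $N$ whole pairs, so its sum is $KN$. The window at position $2t+1$ has sum
\begin{equation}\label{eq:sum}
  (K-h_t)+K(N-1)+h_{t+N}\;=\;KN+(h_{t+N}-h_t).
\end{equation}
Hence $\Phi$ is equivalent to \eqref{eq:star}. The instance is small, because $G$ has at least $2N+2$ states and no integer in $\Phi$ exceeds $2N+1$.
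\end{proof}

Our games are built from states called \emph{hubs}, all labelled $0$, and one kind of gadget. Let $P=P_1\times\dots\times P_n$ be a product of non-empty sets of labels. A \emph{track for $P$} from a hub $u$ to a hub $v$ has layers $0,\ldots,n+1$. Layer $0$ is $u$, layer $n+1$ is $v$, and for $1\le i\le n$ layer $i$ has one fresh state labelled $a$ for each $a\in P_i$. All edges from each layer to the next are present. Crossing the track takes $n+1$ steps, and the words that can be \emph{spelled} by the labels of the inner states are exactly those in~$P$.

\begin{theorem}\label{thm:main}
On small instances, the window-stability problem is $\PSPACE$-hard for games and $\NP$-hard for graphs. This holds even with rewards in $\{0,1\}$, $D=1$ and $\mu=\nu=1/2$.
\end{theorem}

\begin{proof}
Let $\psi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$. For a literal $L$, let $P_L\subseteq\{0,1\}^n$ be the set of assignments that satisfy $L$. This is a product: one factor is a singleton and the others are $\{0,1\}$. The game $H$ has hubs $u_0,\ldots,u_m$ and the following tracks, where $u_{m+1}$ means $u_1$ (see Figure~\ref{fig:tracks}):
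\begin{itemize}
\item a track for $\{0,1\}^n$ from $u_0$ to $u_1$;
\item for each $1\le j\le m$ and each literal $L$ of $C_j$, a track for $P_L$ from $u_j$ to $u_{j+1}$.
\end{itemize}
Player~$\Diamond$ owns layer $i-1$ of the first track whenever $Q_i=\forall$, and $\Box$ owns all other states. So $H$ is constructible in polynomial time, has more than $n+1$ states, and is a graph if all quantifiers are existential.

The labels along a run from $u_0$ read $0\,a_0\,0\,a_1\,0\,a_2\cdots$ with $a_j\in\{0,1\}^n$. The word $a_0$ is chosen exactly as in the evaluation game of $\psi$, and $a_j$ satisfies $C_j$ for $1\le j\le m$. The labels have period $n+1$ iff all the words $a_j$ are equal.

If $\Box$ can ensure this, then her strategy always produces an $a_0=a_1=\dots=a_m$ that satisfies every clause, so $\psi$ is true. Conversely, if $\psi$ is true, she can force a satisfying assignment $a_0$ in the first track. All later moves are hers. At each hub $u_j$ she takes the track of a literal of $C_j$ that is true under $a_0$, and spells $a_0$ again.

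Lemma~\ref{lem:split} with $d=0$ and $N=n+1$ now gives the required instance.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.6cm,y=0.95cm,>=stealth,font=\small,
  st/.style={circle,draw,inner sep=1.5pt,minimum size=5mm},
  hub/.style={circle,draw,thick,fill=black!10,inner sep=1.5pt}]
\node[hub] (u0) at (0,0) {$u_0$};
\node[hub] (u1) at (3,0) {$u_1$};
\node[hub] (u2) at (6,0) {$u_2$};
\node[st] (a1) at (1,.5) {1};   \node[st] (a0) at (1,-.5) {0};
\node[st] (b1) at (2,.5) {1};   \node[st] (b0) at (2,-.5) {0};
\node[st] (c1) at (4,1) {1};
\node[st] (d1) at (5,1.4) {1};  \node[st] (d0) at (5,.6) {0};
\node[st] (e1) at (4,-.6) {1};  \node[st] (e0) at (4,-1.4) {0};
\node[st] (f0) at (5,-1) {0};
\foreach \p/\q in {u0/a1,u0/a0,a1/b1,a1/b0,a0/b1,a0/b0,b1/u1,b0/u1,%
  u1/c1,c1/d1,c1/d0,d1/u2,d0/u2,u1/e1,u1/e0,e1/f0,e0/f0,f0/u2}
  \draw[->] (\p) -- (\q);
\node at (6.5,0) {$\cdots$};
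\end{tikzpicture}
\caption{The first track and the two tracks of the clause $C_1=x_1\vee\neg x_2$, for $n=2$.}
\label{fig:tracks}
\end{figure}

\subsection{The Exact Complexity for Small Instances}
\label{sec:exact}

Now take $d=1$ in Lemma~\ref{lem:split}. From one spelled word to the next, a letter cannot jump between $0$ and $2$, but it can change by passing through $1$. We therefore use $0$ and $2$ as tape symbols and $1$ as an eraser.

We need the following standard form of the theorem that $\EXPTIME$ equals alternating polynomial space~\cite{CKS}. It is obtained by adding a clock, encoding the alphabet in binary and padding the input. For each language in $\EXPTIME$ there are a one-tape alternating machine $M$ with two tape symbols and a polynomial-time map $x\mapsto w$ with these properties. Every non-halting state has a transition on each symbol. Started on the tape $w$, every computation stays within $w$ and halts. Finally, $x$ is in the language iff the existential player can force acceptance. For a language in $\PSPACE$, the machine can be taken deterministic, with all states existential.

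\begin{theorem}\label{thm:complete}
On small instances, the window-stability problem is $\EXPTIME$-complete for games and $\PSPACE$-complete for graphs. Hardness holds even with rewards in $\{0,1,2\}$ and $D=1$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Let a configuration record the last $W$ states of the history (all of it, if it is shorter) and its length modulo $D$. This determines whether a window has just closed out of bounds, so $\Phi$ is a safety condition on configurations. Since the instance is small, a configuration has polynomially many bits. The resulting safety game has exponential size and is solved by the usual attractor computation. For a graph, we guess step by step a safe path that repeats a configuration. This puts the problem in $\mathsf{NPSPACE}=\PSPACE$~\cite{Savitch}.

\smallskip
\emph{Lower bounds.} Take $M$ and $w$ as above. Call the tape symbols $0$ and $2$, number the cells $2,\ldots,n$, and prefix every tape content, including $w$, with a dummy letter $0$. Tape contents are then the words of $T=\{0\}\times\{0,2\}^{n-1}$. Write $z[i:=a]$ for the word $z$ with its $i$-th letter replaced by $a$, and $T[i:=a]$ for $T$ with its $i$-th factor replaced by $\{a\}$.

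The game $H$ has a start hub, and hubs $(q,i)$ for all machine states $q$ and cells $i$. For non-halting $q$ it also has hubs $(q,i,a)$ with $a\in\{0,2\}$. Its tracks are as follows, where two tracks in series meet at a fresh hub.
\begin{itemize}
\item \emph{Start.} A track for $\{w\}$ leads from the start hub to $(q_0,2)$, where $q_0$ is the initial state.
\item \emph{Read.} For non-halting $q$ and $a\in\{0,2\}$, a track for $T[i:=a]$ leads from $(q,i)$ to $(q,i,a)$.
\item \emph{Write.} Consider each transition from $q$ on $a$. Suppose it writes $b$, enters $q'$ and moves the head from $i$ to $i'$, where we put $i'=i$ if it would leave the tape. Tracks for $T[i:=1]$ and $T[i:=b]$ lead in series from $(q,i,a)$ to $(q',i')$.
\item \emph{Halt.} If $q$ is accepting, a track for $T$ leads from $(q,i)$ to itself. If $q$ is rejecting, tracks for $T[i:=0]$ and $T[i:=2]$ lead in series from $(q,i)$ to itself.
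\end{itemize}
Player~$\Diamond$ owns the hubs $(q,i,a)$ with $q$ universal, and $\Box$ owns everything else. Because of the dummy letter, layer $1$ of each track is a single state. Thus the owner of a hub chooses only the track, and $\Box$ chooses the word spelled in it.

Let $d=1$ and $N=n+1$. Then \eqref{eq:star} says that consecutive spelled words differ by at most $1$ in every position. In particular:
\begin{quote}
a word $z'\in T[i:=c']$ may follow $z\in T[i:=c]$ iff $z'=z[i:=c']$ and $|c-c'|\le1$.
\end{quote}
Suppose the run arrives at $(q,i)$ having last spelled $z\in T$. We regard this as the configuration of $M$ with state $q$, head position $i$ and tape $z$. The start track yields the initial configuration.

If $q$ is non-halting, $\Box$ has exactly one way to cross the next track without violating \eqref{eq:star}: she chooses $a=z_i$ and spells $z$ again. The player who controls $q$ then picks a transition from $q$ on $z_i$. Again $\Box$ has exactly one way to continue, namely to spell $z[i:=1]$ and then $z[i:=b]$. The run thus reaches the successor configuration under the chosen transition. At an accepting hub $\Box$ can repeat $z$ forever, whereas at a rejecting hub the next two words violate \eqref{eq:star}.

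All computations halt, so $\Box$ can ensure \eqref{eq:star} iff $M$ accepts $w$. The game $H$ is constructible in polynomial time, has more than $N$ states, and is a graph if $M$ has no universal states. Lemma~\ref{lem:split} completes both reductions.
\end{proof}

\end{document}
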